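\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\!\left(\begin{array}{c}#3\\#4\end{array}\biggm|#5\right)}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of Maier's Representation of Hypergeometric
Functions by Trinomial Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Maier, extending formulas of Birkeland, expressed an infinite family of
hypergeometric functions ${}_nF_{n-1}$ through the roots of a trinomial.
His theorem is proved here, for all admissible parameters, from the action
of one first-order differential operator on monomials. The operator is
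bidiagonal. This accounts both for the rational functions that occur in the
theorem and for the ${}_2F_1$ and ${}_3F_2$ that occur in its extension to
${}_{n+1}F_n$. No series transform, Lagrange inversion, finite differences
or Stirling numbers are needed. The genus formula for the associated
Schwarz curves is also obtained, by counting the cycles of three
permutations and without examining the singular points of the curves.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The hypergeometric series
\[
\hyp{n}{n-1}{a_1,\dots,a_n}{b_1,\dots,b_{n-1}}{\zeta}
=\sum_{i=0}^\infty
\frac{(a_1)_i\cdots(a_n)_i}{(b_1)_i\cdots(b_{n-1})_i}\,\frac{\zeta^i}{i!}
\]
sums to an algebraic function only for special parameters. These were found
by Schwarz for $n=2$, and by Beukers and Heckman~\cite{BH} for general~$n$.
One infinite class, with imprimitive monodromy, is attached to the equation
\begin{equation}\label{eq:tri}
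x^n-g\,x^p-\beta=0,\qquad
\zeta:=(-1)^q\frac{n^n}{p^pq^q}\,\frac{\beta^q}{g^n}.
\end{equation}
Throughout, $p,q\ge1$ are coprime and $n=p+q$.

Birkeland~\cite{Birkeland} wrote certain ${}_nF_{n-1}$'s as sums of powers
of the roots of~\eqref{eq:tri}. In each of his functions, the sum of the
lower parameters exceeds that of the upper ones by~$\frac12$. The main
theorem of Maier~\cite[Thm.~4.4]{Maier} allows any excess $\frac12-\ell$,
$\ell\in\mathbb Z$, at the price of multiplying each power by a rational
function~$F_\ell$ of the root. A companion~\cite[Thm.~4.6]{Maier} represents
certain ${}_{n+1}F_n$'s, with a ${}_2F_1$ or ${}_3F_2$ taking the place
of~$F_\ell$. Both are proved below, as Theorem~\ref{thm:main}.

The difficulty lies in summing a family of series of binomial coefficients.
The cases $\ell=0,1$ are due to Lambert and to P\'olya~\cite{Polya}, and the
family was studied by Chu~\cite{Chu}. Maier sums it by invoking Gould's
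convolution transform~\cite{Gould61} and evaluating the resulting
higher-order differences. For $\ell>0$ this takes a double sum of Stirling
numbers, together with their degree and divisibility properties. The
companion theorem takes two more evaluations. Gessel~\cite[\S\,3.3]{Gessel}
has a more direct treatment of the series for~$F_\ell$. He obtains the case
$\ell\le0$ by rearranging a double series, whose inner sums are again finite
differences. For integer exponents, related solutions of
$\mathcal A$-hypergeometric systems were built from roots of polynomials by
Cattani, D'Andrea and Dickenstein~\cite{CDD}.

The proof given here rests on a first-order operator $M_C$ with
\begin{equation}\label{eq:M}
M_C\,u^j=(A+C+Bj)\,u^j-B\,(C+j)\,u^{j+1}.
\end{equation}
The functions $F_\ell$ and $F_{\ell+1}$ are linked by $M_\ell$. If $C=-m$,
the last term of~\eqref{eq:M} vanishes at $j=m$, and this forces $F_{-m}$ to
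be a polynomial in~$u$. For arbitrary~$C$, the same formula is the two-term
recurrence of the ${}_2F_1$ in the companion theorem. These two observations
replace all of the finite-difference calculus.

Some of the other ingredients are not new. That differentiation
raises~$\ell$ is known from \cite{Chu} and \cite[Thm.~3.5]{Maier}. Maier also
notes that integration lowers~$\ell$, but there the rationality of the
integrals comes from the finite differences. The starting case $\ell=1$ is
proved below by a recurrence in the exponent, a device that goes back to
Euler~\cite{Euler}. The last step, which splits a series into residue
classes, is that of Birkeland and Maier.

Maier also found the genus of the curve traced out by $k$ roots
of~\eqref{eq:tri}, the case $k=n$ being due to Kato and Noumi~\cite{KN}. He
takes irreducibility from~\cite{KN}, locates the singular points, and
resolves them by Puiseux expansions. These steps can be omitted, because the
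normalized curve is a component of a fibre power of one rational map. The
standard branch-cycle computation for fibre products (see,
e.g.,~\cite{Fried}) then applies.

The binomial series are summed in \S\,\ref{sec:coeff}, and the main theorem
is deduced in \S\,\ref{sec:main}. The curves are treated in
\S\,\ref{sec:curves}, which is independent of the other two. No result of
the papers cited above is assumed.

\section{A differential operator and coefficient identities}
\label{sec:coeff}

For $m\in\mathbb Z$, the symbol $(t)_m$ denotes the rational function
$\Gamma(t+m)/\Gamma(t)$ of~$t$. Fix $B\in\mathbb C\setminus\{0,1\}$. Let
$y=y(z)$ be the solution of $y=1+zy^B$ that is analytic at $z=0$, with
$y(0)=1$. Powers of quantities near~$1$ have their principal values. Put
\[
u:=1-y^{-1}=zy^{B-1},\qquad \theta:=z\,\frac{d}{dz}.
\]
As $u=z+O(z^2)$, the rings $\mathbb C[[z]]$ and $\mathbb C[[u]]$ of formal
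power series coincide.

The parameters $A,C\in\mathbb C$ are called \emph{generic} if neither $A$
nor $A+C$ lies in $\mathbb Z+B\mathbb Z$. They are taken to be generic in
this section; the restriction is lifted in Remark~\ref{rem:generic}.

\begin{definition}\label{def:FG}
For $\ell\in\mathbb Z$ and $k\ge0$, let
\[
\lambda_\ell(k):=\frac{(A+Bk+1)_{\ell-1}}{(A+1)_{\ell-1}}\binom{A+Bk}{k},
\qquad
\mu_\ell(k):=\frac{(A+C+\ell)\,\lambda_{\ell+1}(k)}{A+C+\ell+Bk}.
\]
The elements $F_\ell=F_\ell(A,B;y)$ and $G_\ell=G_\ell(A,B,C;y)$ of
$\mathbb C[[u]]$ are defined by
\begin{equation}\label{eq:FG}
y^AF_\ell=\sum_{k=0}^\infty\lambda_\ell(k)\,z^k,\qquad
y^AG_\ell=\sum_{k=0}^\infty\mu_\ell(k)\,z^k.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:M}
Let $M_C:=A+C(1-Bu)+Bu(1-u)\,d/du$, so that \eqref{eq:M} holds. Then for
every $h\in\mathbb C[[u]]$,
\[
(1-Bu)\,(A+C+B\theta)\bigl[y^Ah\bigr]=y^A\,M_Ch.
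\]
\end{lemma}

\begin{proof}
Logarithmic differentiation of $y-1=zy^B$ gives
$\theta y/(y-1)=1+B\,\theta y/y$. Since $y-1=uy$ and
$\theta u=\theta y/y^2$, it follows that
\begin{equation}\label{eq:theta}
\frac{\theta y}{y}=\frac{u}{1-Bu},\qquad \theta u=\frac{u(1-u)}{1-Bu}.
\end{equation}
The left side of the lemma is therefore $y^A$ times
\[
\bigl[(A+C)(1-Bu)+ABu\bigr]h+Bu(1-u)\,dh/du=M_Ch.\qedhere
\]
\end{proof}

\begin{theorem}[cf.\ {\cite[Thm.~3.4]{Maier}}]\label{thm:F}
Each $F_\ell$, $\ell\in\mathbb Z$, is a rational function of $u$, hence
of~$y$, with coefficients rational in $A,B$. In particular $F_0=1$ and
$F_1=(1-Bu)^{-1}$. For $m\ge0$, $F_{-m}$ is a polynomial in $u$ of degree at
most~$m$.
\end{theorem}

\begin{proof}
\emph{The case $\ell=1$.} Let $P_A:=y^A/(1-Bu)$. By~\eqref{eq:theta},
\[
(A+B\theta)\,y^A=A\,P_A,\qquad \theta\,y^A=A\,uP_A=A\,zP_{A+B-1}.
\]
Hence $\theta P_A=(A+B\theta)[zP_{A+B-1}]$, which says that
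\[
k\,[z^k]P_A=(A+Bk)\,[z^{k-1}]P_{A+B-1}.
\]
Since $[z^0]P_A=1$, and $A+B-1$ is again generic, induction on~$k$ gives
$[z^k]P_A=\binom{A+Bk}{k}$. Thus $F_1=(1-Bu)^{-1}$.

\emph{The case $\ell>1$.} By definition,
$(A+\ell+Bk)\lambda_\ell(k)=(A+\ell)\lambda_{\ell+1}(k)$. As
$\theta z^k=kz^k$, Lemma~\ref{lem:M} turns this into
\begin{equation}\label{eq:rec}
M_\ell F_\ell=(A+\ell)(1-Bu)\,F_{\ell+1},\qquad \ell\in\mathbb Z.
\end{equation}
So $F_{\ell+1}$ is rational whenever $F_\ell$ is.

\emph{The case $\ell=-m\le0$.} By~\eqref{eq:M}, $M_{-m}$ is triangular with
nonzero diagonal entries $A-m+Bj$, so it is injective on $\mathbb C[[u]]$.
It maps the space $V_m$ of polynomials of degree at most~$m$ into itself,
because the last term of~\eqref{eq:M} vanishes at $j=m$. It therefore maps
$V_m$ onto itself, and $M_{-m}h\in V_m$ implies $h\in V_m$. The right side
of~\eqref{eq:rec} lies in~$V_m$: it equals $A$ if $m=0$, and if $m>0$ then
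$F_{-m+1}\in V_{m-1}$ by induction. Hence $F_{-m}\in V_m$, and $F_0=1$.

In solving~\eqref{eq:rec} in either direction, the only constants by which
one divides have the form $A+i+Bj$ with $i,j\in\mathbb Z$. So the
coefficients are rational in $A,B$.
\end{proof}

For example, $M_{-1}1=A-1+Bu$ and $M_{-1}u=(A+B-1)u$, so \eqref{eq:rec}
gives $F_{-1}=1-ABu/(A+B-1)$. The next two remarks are not used later. They
recover the remaining assertions of \cite[Thm.~3.4]{Maier}.

\begin{remark}
Let $w:=(1-Bu)^{-1}=y/[(1-B)y+B]$. From $dw/du=Bw^2$ one finds
\[
wM_\ell\,w^j=(\ell-j)\,w^j+[A+(2-B)j]\,w^{j+1}+(B-1)j\,w^{j+2}.
\]
By \eqref{eq:rec} and induction, $F_\ell$ is for $\ell\ge1$ a linear
combination of $w^\ell,\dots,w^{2\ell-1}$, the last with nonzero
coefficient. So its only pole is at $y=B/(B-1)$, and has order $2\ell-1$.
Since $y^2d/dy=d/du$ takes $w^j$ to $jBw^{j+1}$, one also has
$F_\ell=(y^2d/dy)^{\ell-1}\tilde F_\ell$, where $\tilde F_\ell$ is a
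polynomial in $w$ of degree~$\ell$.
\end{remark}

\begin{remark}
Let $v:=-u$. Then $y^{-A}z^k=(-v)^k(1+v)^{A+(B-1)k}$, so that
\[
[v^j]F_\ell=\sum_{k=0}^j(-1)^k\binom jk\binom{A+Bk}{j}
\frac{(A+Bk+1)_{\ell-1}}{(A+1)_{\ell-1}}.
\]
This is the expansion by which $F_\ell$ is specified in~\cite{Maier}, so the
functions are the same. For $\ell=-m$ and $j=m$, partial fractions reduce it
to $B^m(A-m)_{m+1}/\prod_{k=0}^m(A-m+Bk)\ne0$. Thus for $m>0$ the only pole
of $F_{-m}$, at $y=0$, has order exactly~$m$.
\end{remark}

The first of the next two identities is due to Gould~\cite{Gould56}, and the
second to Maier.

\begin{theorem}[cf.\ {\cite[Thm.~3.7]{Maier}}]\label{thm:G}
With $u=(y-1)/y$,
\begin{align*}
G_0&=\hyp21{C,\ 1}{\frac{A+C}{B}+1}{u},\\
G_1&=\frac1{1-Bu}\;
\hyp32{C,\ \frac{A+1}{B-1}+1,\ 1}{\frac{A+C+1}{B}+1,\ \frac{A+1}{B-1}}{u}.
\end{align*}
\end{theorem}

\begin{proof}
Since $(A+C+Bk)\mu_0(k)=(A+C)\lambda_1(k)$, Lemma~\ref{lem:M} gives
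\[
M_CG_0=(A+C)(1-Bu)F_1=A+C.
\]
By~\eqref{eq:M}, the coefficients $h_j$ of $G_0$ satisfy $h_0=1$ and
$[A+C+B(j+1)]h_{j+1}=B(C+j)h_j$. This is the first identity.

Next, writing $A+1+Bk=(A+C+1+Bk)-C$ in $\mu_1(k)$ shows that
\[
(A+1)\,G_1=(A+C+1)\,F_1-C\,G_0(A,B,C+1;y).
\]
With $\delta:=(A+C+1)/B$, it follows that
\begin{align*}
(A+1)(1-Bu)\,G_1
&=A+C+1-(1-Bu)\sum_{j=0}^\infty\frac{(C)_{j+1}}{(\delta+1)_j}\,u^j\\
&=\sum_{j=0}^\infty\bigl[B(\delta+j)-(C+j)\bigr]
\frac{(C)_j}{(\delta+1)_j}\,u^j.
\end{align*}
The bracket equals
$A+1+(B-1)j=(A+1)\bigl(\frac{A+1}{B-1}+1\bigr)_j\big/\bigl(\frac{A+1}{B-1}\bigr)_j$,
which gives the second identity.
\end{proof}

\begin{remark}\label{rem:generic}
Insert the closed forms of Theorems \ref{thm:F} and~\ref{thm:G}
into~\eqref{eq:FG}. The coefficient of each $z^k$, on either side, is then a
rational function of $A,C$. Generic parameters are dense, so the identities
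hold whenever no denominator vanishes. The left sides are analytic at $z=0$,
so the series converge near~$0$.
\end{remark}

\section{Hypergeometric functions and trinomial roots}
\label{sec:main}

Let $\varepsilon_r:=\exp(2\pi\mathrm i/r)$, and let $\Delta(m;t)$ be the list
$\frac tm,\frac{t+1}m,\dots,\frac{t+m-1}m$. If $0\le\kappa<r$, the list
$\Delta(r;\kappa+1)$ has one entry equal to~$1$. The result of deleting that
entry is written $\Delta^*(r;\kappa+1)$.

Equation~\eqref{eq:tri} is considered in two regimes.
\begin{itemize}
\item[(i)] $g>0$ is fixed and $\beta$ is near~$0$. For $j=1,\dots,q$, the
root near $\varepsilon_q^{-(j-1)}g^{1/q}$ is called~$x_j$.
\item[(ii)] $\beta>0$ is fixed and $g$ is near~$0$. For $j=1,\dots,n$, the
root near $\varepsilon_n^{-(j-1)}\beta^{1/n}$ is called~$x_j$.
\end{itemize}
The following notation allows them to be treated together.
\[
\renewcommand{\arraystretch}{1.4}
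\begin{array}{c|c|c}
 & \text{(i)} & \text{(ii)}\\ \hline
r,\ B,\ \omega & q,\ \ -p/q,\ \ \varepsilon_q^{\,n}
               & n,\ \ p/n,\ \ \varepsilon_n^{\,q}\\
z,\ Z & g^{-n/q}\beta,\ \ \zeta & \beta^{-q/n}g,\ \ \zeta^{-1}\\
\xi_j & \varepsilon_q^{\,j-1}g^{-1/q}x_j
      & \varepsilon_n^{\,j-1}\beta^{-1/n}x_j\\
\mathfrak a_\ell & \Delta(n;a+\frac{n\kappa}q)
  & \Delta(p;\ell-a+\frac{p\kappa}n),\ \Delta(q;a+\frac{q\kappa}n)\\
\mathfrak b_\ell & \Delta(p;a-\ell+1+\frac{p\kappa}q),\ \Delta^*(q;\kappa+1)
  & \Delta^*(n;\kappa+1)\\
e & \frac{a+c-\ell}p+\frac\kappa q & \frac{\ell-a-c}p+\frac\kappa n
\end{array}
\]

\begin{theorem}[{\cite[Thms.~4.4 and 4.6]{Maier}}]\label{thm:main}
In either regime, let $\kappa\in\{0,\dots,r-1\}$. For each
$\ell\in\mathbb Z$, one has near $z=0$ that
\begin{multline}\label{eq:mainF}
z^\kappa\,\hyp{n}{n-1}{\mathfrak a_\ell}{\mathfrak b_\ell}{Z}
=\frac{(-1)^\kappa\kappa!\,\bigl(a+(1-B)\kappa\bigr)_{1-\ell-\kappa}}
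      {(a)_{1-\ell}}\\
\times\frac1r\sum_{j=1}^r\omega^{-(j-1)\kappa}\,\xi_j^{-ra}\,
F_\ell(-a,B;\xi_j^r),
\end{multline}
where $F_\ell$ is the rational function of Theorem~\ref{thm:F}. For
$\ell=0,1$, one also has
\begin{multline}\label{eq:mainG}
z^\kappa\,\hyp{n+1}{n}{\mathfrak a_{\ell+1},\ e}{\mathfrak b_{\ell+1},\ e+1}{Z}\\
=\frac{(-1)^\kappa\kappa!\,\bigl(a+(1-B)\kappa\bigr)_{-\ell-\kappa}\,
       (a+c-\ell-B\kappa)}{(a)_{-\ell}\,(a+c-\ell)}\\
\times\frac1r\sum_{j=1}^r\omega^{-(j-1)\kappa}\,\xi_j^{-ra}\,
G_\ell(-a,B,-c;\xi_j^r),
\end{multline}
where $G_\ell$ is given by Theorem~\ref{thm:G}. Here $a,c$ are any complex
numbers for which no denominator vanishes and no lower parameter is a
non-positive integer.
\end{theorem}

\begin{remark}
Let $K:=(-1)^qn^n/(p^pq^q)$, so that $Z=Kz^q$ in~(i) and $Z=K^{-1}z^n$
in~(ii). The factor $z^\kappa$ is written in~\cite{Maier} as
$\zeta^{\kappa/q}K^{-\kappa/q}$, resp.\ $\zeta^{-\kappa/n}K^{\kappa/n}$, with
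the branches chosen to give this value.
\end{remark}

\begin{proof}
Put $A=-a$ and $C=-c$. As in Remark~\ref{rem:generic}, the Taylor
coefficients in~$z$ of both sides are rational in $a,c$, so the parameters
may be assumed generic.

Dividing \eqref{eq:tri} by $gx^p$ in~(i), or by $\beta$ in~(ii), gives
$\xi_j^r=1+\omega^{j-1}z\,\xi_j^{rB}$. Since $\xi_j$ is near~$1$, this means
that $\xi_j^r=y(\omega^{j-1}z)$. By coprimality, $\omega$ is a primitive
$r$'th root of unity. Hence, by~\eqref{eq:FG},
\begin{equation}\label{eq:filter}
\frac1r\sum_{j=1}^r\omega^{-(j-1)\kappa}\,\xi_j^{-ra}\,F_\ell(-a,B;\xi_j^r)
=\sum_{i=0}^\infty\lambda_\ell(\kappa+ri)\,z^{\kappa+ri}.
\end{equation}

It remains to recognize this series. The rule $(t)_m=(-1)^m/(1-t)_{-m}$
gives
\[
\lambda_\ell(k)
=\frac{\bigl(A+(B-1)k+1\bigr)_{k+\ell-1}}{k!\,(A+1)_{\ell-1}}
=\frac{(-1)^k\,(a)_{1-\ell}}{k!}\,
 \frac{\Gamma\bigl(a+(1-B)k\bigr)}{\Gamma(a-\ell+1-Bk)}.
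\]
So the prefactor in \eqref{eq:mainF} is $1/\lambda_\ell(\kappa)$. Using the
same rule once more in~(ii), one obtains
\[
\frac{\lambda_\ell(\kappa+ri)}{\lambda_\ell(\kappa)}
=\frac{(-1)^{qi}}{(\kappa+1)_{ri}}\times
\begin{cases}
(a+\frac{n\kappa}q)_{ni}\big/(a-\ell+1+\frac{p\kappa}q)_{pi}
  &\text{in (i)},\\[1ex]
(a+\frac{q\kappa}n)_{qi}\,(\ell-a+\frac{p\kappa}n)_{pi}
  &\text{in (ii)}.
\end{cases}
\]
Now apply $(t)_{mi}=m^{mi}\prod_{b\in\Delta(m;t)}(b)_i$ to the three rising
factorials. The sign and the powers of $n,p,q$ combine with $z^{ri}$ to
form~$Z^i$. The entry~$1$ of $\Delta(r;\kappa+1)$ supplies $i!$, and the
other entries make up $\mathfrak a_\ell$ and~$\mathfrak b_\ell$. This
proves~\eqref{eq:mainF}.

Equation~\eqref{eq:filter} holds equally with $G_\ell,\mu_\ell$ in place of
$F_\ell,\lambda_\ell$. By Definition~\ref{def:FG}, the prefactor in
\eqref{eq:mainG} is $1/\mu_\ell(\kappa)$, and
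\[
\frac{\mu_\ell(\kappa+ri)}{\mu_\ell(\kappa)}
=\frac{e}{e+i}\cdot
 \frac{\lambda_{\ell+1}(\kappa+ri)}{\lambda_{\ell+1}(\kappa)}.
\]
As $e/(e+i)=(e)_i/(e+1)_i$, this proves~\eqref{eq:mainG}.
\end{proof}

If $a\in\mathbb Q$, the right side of~\eqref{eq:mainF} is an algebraic
function of~$\zeta$, and therefore so is the ${}_nF_{n-1}$.

\section{Schwarz curves: Monodromy and genera}
\label{sec:curves}

For $2\le k\le n$, consider the points $[x_1:\dots:x_k]\in\mathbb P^{k-1}$
whose coordinates are $k$ of the $n$ roots, counted with multiplicity, of an
equation~\eqref{eq:tri}. Their closure is the \emph{Schwarz curve}
$\mathcal C^{(k)}_{p,q}$. Following~\cite{Maier}, $\mathcal C^{(1)}_{p,q}$ is
the line $\mathbb P^1_s$, which covers $\mathbb P^1_\zeta$ by the
degree-$n$ map
\[
\phi(s):=(-1)^q\frac{n^n}{p^pq^q}\,\frac{s^q}{(1-s)^n}.
\]

The fibre of $\phi$ over $0$ consists of $s=\infty$ and $s=0$, with
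multiplicities $p$ and~$q$. The fibre over $\infty$ is $s=1$. Since
$\phi'/\phi=(q+ps)/[s(1-s)]$, the only other critical point is $s=-q/p$. It
has multiplicity~$2$, and $\phi(-q/p)=1$. So $\phi$ is unramified over
$U:=\mathbb P^1_\zeta\setminus\{0,1,\infty\}$. Its monodromy permutations
$\tau_0,\tau_1,\tau_\infty$, whose product is the identity, are a product of
disjoint cycles of lengths $p$ and~$q$, a transposition, and an $n$-cycle.

Let $X_k^\circ$ be the set of ordered $k$-tuples of distinct points
$s_1,\dots,s_k$ with $\phi(s_1)=\dots=\phi(s_k)\in U$. It is an unramified
covering of~$U$, and its monodromy is the action of
$\tau_0,\tau_1,\tau_\infty$ on such tuples. Let $X_k$ be its completion to a
branched covering of $\mathbb P^1_\zeta$.

\begin{lemma}\label{lem:norm}
For $1\le k\le n$, the Riemann surface $X_k$ is connected and is the
normalization of $\mathcal C^{(k)}_{p,q}$. In particular,
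$\mathcal C^{(k)}_{p,q}$ is irreducible.
\end{lemma}

\begin{proof}
Label a fibre of $\phi$ by $\mathbb Z/n$, so that $\tau_\infty(i)=i+1$ and
$\tau_1=(0,d)$ with $0<d<n$. The product of these two permutations has
cycles of lengths $d$ and $n-d$. So $d\in\{p,q\}$, and $d$ is prime to~$n$.
The conjugates $(i,i+d)$ of $\tau_1$ are thus the edges of a connected graph
on $\mathbb Z/n$, and they generate $\mathfrak S_n$. Hence $X_k$ is
connected. Since $X_1=\mathbb P^1_s$, assume now that $k\ge2$.

Take a trinomial~\eqref{eq:tri} with $\zeta\in U$. To each root $x$ assign
$s:=\beta/x^n$. Then $1-s=g/x^q$ and $\phi(s)=\zeta$. A multiple root would
satisfy $nx^q=pg$, giving $s=-q/p$ and $\zeta=1$; so the roots are simple.
Choose integers $b,b'$ with $bn+b'q=1$. Then
\[
x=\beta^{b}g^{b'}\psi(s),\qquad \psi(s):=s^{-b}(1-s)^{-b'}.
\]
So $x\mapsto s$ is injective, and is a bijection from the $n$ roots to
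$\phi^{-1}(\zeta)$. Consequently
\[
\Psi(s_1,\dots,s_k):=[\psi(s_1):\dots:\psi(s_k)]
\]
maps $X_k^\circ$ onto the set of points of $\mathcal C^{(k)}_{p,q}$ that
arise from trinomials with $\zeta\in U$. This set is dense, because roots
depend continuously on coefficients. The $\psi(s_i)$ are meromorphic
on~$X_k$, so $\Psi$ extends to a holomorphic map of $X_k$ onto
$\mathcal C^{(k)}_{p,q}$.

For $i\ne j$, the ratio $\rho=x_j/x_i\ne1$ satisfies
$\rho^n-(1-s_i)\rho^p-s_i=0$. Here $\rho^p\ne1$, since otherwise $\rho^n=1$
as well, and then $\rho=1$. Thus $s_i=(\rho^p-\rho^n)/(\rho^p-1)$. So $\Psi$
has a rational inverse, and is the normalization map.
\end{proof}

\begin{theorem}[{\cite[Thm.~6.3]{Maier}}]\label{thm:genus}
For $1\le k\le n$, the curve $\mathcal C^{(k)}_{p,q}$ has genus
\begin{multline*}
\gamma_k=1+\left[\frac{(k-1)(2n-k-2)}{4(n-1)}-\frac{n}{2pq}\right](n-k+1)_{k-1}\\
-\frac{q-1}{2q}\,(p-k+1)_{k-1}-\frac{p-1}{2p}\,(q-k+1)_{k-1}.
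\end{multline*}
\end{theorem}

\begin{proof}
Write $[m]:=m(m-1)\cdots(m-k+1)$, so that a fibre of $X_k^\circ$ has $[n]$
tuples. Under $\tau_0$, a tuple has period~$p$ if it lies within the
$p$-cycle, period~$q$ if it lies within the $q$-cycle, and period $pq$
otherwise. The transposition $\tau_1$ fixes $[n-2]$ tuples and pairs off the
others. Under $\tau_\infty$, every tuple has period~$n$. The numbers of
cycles are therefore
\[
N_0=\frac{[p]}p+\frac{[q]}q+\frac{[n]-[p]-[q]}{pq},\qquad
N_1=\frac{[n]+[n-2]}2,\qquad N_\infty=\frac{[n]}n.
\]
By Lemma~\ref{lem:norm} and the Riemann--Hurwitz formula,
\begin{equation}\label{eq:RH}
2\gamma_k-2=[n]-N_0-N_1-N_\infty.
\end{equation}
Since $[n-2]/[n]=(n-k)(n-k-1)/\bigl(n(n-1)\bigr)$, one has
\[
[n]-N_1-N_\infty=\frac{(k-1)(2n-k-2)}{2(n-1)}\cdot\frac{[n]}n.
\]
Substituting $[m]/m=(m-k+1)_{k-1}$ for $m=n,p,q$ completes the proof.
\end{proof}

\begin{remark}
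The periods found in the proof are the ramification indices of
$X_k\to\mathbb P^1_\zeta$, so \cite[Thm.~6.2]{Maier} has been obtained as
well.
\end{remark}

\begin{corollary}[{\cite[Cor.~6.4]{Maier}}]
The curve $\mathcal C^{(k)}_{p,q}$ has genus zero if and only if $k\le2$, or
$\{p,q\}$ is $\{1,2\}$ or $\{1,3\}$. It has genus one if and only if $k=3$
and $\{p,q\}=\{1,4\}$.
\end{corollary}

\begin{proof}
For $k\le2$ the curve is a projective line. For $k=3$ the numbers of cycles
are $N_0=p^2+q^2-2$, $N_1=(n-2)(n^2-4n+6)$ and $N_\infty=(n-1)(n-2)$, so that
\[
\gamma_3=\tfrac12(n-3)(n-4)+(p-1)(q-1).
\]
For coprime $p,q$, this is $0$ exactly for $\{1,2\}$ and $\{1,3\}$, and is
$1$ exactly for $\{1,4\}$. Forgetting the last entry of a tuple gives a
covering $X_k\to X_{k-1}$, so $\gamma_k\ge\gamma_3$ for $k\ge3$. Only two
cases with $k\ge4$ remain. For $\{1,3\}$ the covering $X_4\to X_3$ has degree
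one, and $\gamma_4=0$. For $\{1,4\}$ and $k=4,5$, Eq.~\eqref{eq:RH} reads
$2\gamma_k-2=120-30-60-24$, and $\gamma_k=4$.
\end{proof}

\end{document}
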